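# Rigging knockout tournaments among ranked players: hardness for Elo ratings and optimal algorithms for nearly acyclic outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Does a knockout tournament become easy to rig when match outcomes follow a ranking of the players? For random outcomes we show that it does not. Maximizing the strongest player's chance of winning is strongly NP-hard in the Bradley–Terry (Elo) model. This settles the monotone case left open by Vu, Altman and Shoham in 2009. For deterministic outcomes we show that the problem is fixed-parameter tractable in the directed treewidth, which subsumes the known results for feedback arc and vertex sets. Under the Exponential Time Hypothesis, we determine the optimal parameter dependence for directed treewidth, both feedback set numbers, and the in-degree of the favorite.

## 1. Introduction

A *seeding* places $n=2^h$ players at the leaves of a complete binary tree, and the winners of sibling subtrees play each other. An organizer wants a seeding under which a favorite $v^*$ wins.

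When the outcomes are given by a tournament digraph $D$, this is the *Tournament Fixing Problem* (TFP). Aziz et al. [2] proved it NP-complete. Real players are roughly ordered by strength, so much of the literature asks whether such an order makes the problem tractable. The question has two standard forms.

### Random outcomes

Let $p_{ij}$ be the probability that $i$ beats $j$, with $p_{ii}=1/2$ and matches independent. The matrix is *monotone* if the players can be numbered so that every row is nondecreasing. The standard example is the Bradley–Terry model $p_{ij}=s_i/(s_i+s_j)$, which underlies Elo ratings.

Optimal seedings for monotone matrices were already studied by Horen and Riezman [11]. Vu, Altman and Shoham [19] proved NP-hardness when monotonicity may be violated by $\varepsilon$, and left the monotone case open. To our knowledge it has remained open. The result of [2] does not apply, since deterministic monotone instances are trivial.

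**Theorem 1.** Given positive integer strengths $s_1>s_2\ge\dots\ge s_n$ and a rational $p$, it is NP-hard to decide whether some seeding lets player 1 win with probability at least $p$ in the Bradley–Terry model. This holds for strengths bounded by a polynomial in $n$. The maximization problem has no FPTAS unless P = NP.

### Deterministic outcomes

Ramanujan and Szeider [16] proved that TFP is fixed-parameter tractable in the feedback arc set number. Gupta et al. [9] improved their running time, and Zehavi [20] extended the result to the feedback vertex set number. Liu, Peng, Wang and Xiao [15] proved tractability in the in-degree of $v^*$, and hardness for several local relaxations of the feedback numbers.

We show that tractability extends to directed treewidth.

**Theorem 2.** TFP can be solved in time $2^{O(k\log k)}n^{O(1)}$, where $k$ is the directed treewidth of $D$.

Directed treewidth is at most the feedback vertex set number and can be far smaller. For example, suppose upsets occur only between players at most $c$ places apart in a ranking. Then the directed treewidth is at most $c$, while both feedback numbers can be $\Omega(n)$ already for $c=2$. More generally, tournaments with no subdivision of a fixed digraph have bounded directed pathwidth [6]. So TFP is polynomial on every such class.

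The next three theorems give matching bounds under the Exponential Time Hypothesis (ETH) [12].

**Theorem 3.** Under ETH, TFP has no $2^{o(k\log k)}n^{O(1)}$ algorithm for the feedback vertex set number $k$. This holds even for $k=\log_2 n$ on instances where $v^*$ has out-degree $\log_2 n$ and both neighborhoods of $v^*$ are acyclic.

**Theorem 4.** For the feedback arc set number $k$, TFP can be solved in time $2^{O(k)}n^{O(1)}$. Under ETH it cannot be solved in time $2^{o(k)}n^{O(1)}$.

**Theorem 5.** For the in-degree $k$ of $v^*$, TFP can be solved in time $2^{O(2^k)}n^{O(1)}$. Under ETH it cannot be solved in time $2^{o(2^k)}n^{O(1)}$.

| Parameter $k$ | Best previous dependence | Optimal dependence under ETH |
|---|---|---|
| directed treewidth | none known to us | $2^{\Theta(k\log k)}$ |
| feedback vertex set | $2^{O(k\log k)}$ [20] | $2^{\Theta(k\log k)}$ |
| feedback arc set | $2^{O(k\log k)}$ [9] | $2^{\Theta(k)}$ |
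| in-degree of $v^*$ | $2^{O(k2^k)}$ [15] | $2^{\Theta(2^k)}$ |

Liu et al. [15] ask whether their in-degree algorithm and their two subset-feedback algorithms can be improved. Our results answer all three questions.

- Theorem 5 settles the in-degree.
- Their joint parameter $s$ (sfas-in plus sfas-out) lies between the feedback arc set number and twice that number. So $2^{O(s\log s)}$ improves to the optimal $2^{O(s)}$.
- Their parameter sfas-v is at most the out-degree of $v^*$. So their algorithm for acyclic neighborhoods is optimal by Theorem 3.

## 2. Preliminaries

A *block* of a seeding is the set of players below a node of the binary tree.

In the deterministic model we write $u\to v$ if $u$ beats $v$. The matches played form a spanning arborescence, the *bracket*, in which each loser is a child of the player who beat it. The *rank* $\rho(v)$ is the number of children of $v$.

An arborescence is *binomial* if the children of every $v$ have ranks exactly $0,\dots,\rho(v)-1$. The subtree of $v$ then has $2^{\rho(v)}$ vertices. Winning brackets are exactly the spanning binomial arborescences rooted at $v^*$ [18]. Any $2^r$ players span some binomial arborescence, obtained by seeding them arbitrarily.

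## 3. Hardness in the Bradley–Terry model

We first show that maximizing the expected strength of the winner, among nearly equal players, is a hard balancing problem. We then add a rival, so that the favorite benefits from sending a strong opponent against that rival. All implied constants in this section are absolute.

For a seeding of players carrying numbers $z_i$, put $z(B)=\sum_{i\in B}z_i$ and
$$J(z)=\sum_{\text{blocks }B,\ |B|\ge2}\frac{z(B)^2}{|B|}.$$

**Lemma 6.** Let $m=2^d$ players have strengths $1+z_i$, where $|z_i|\le\zeta\le1/(4d+4)$. Fix a seeding, and let $e$ be the expected strength of its winner.

(a) We have $e=1+\frac1m\sum_i z_i+O(d\zeta^2)$.

(b) If $\sum_i z_i=0$, then $e=1+\frac1{2m}\big((d+1)\sum_i z_i^2-J(z)\big)+O(d^2\zeta^3)$.

*Proof.* Let $Z_B$ be the $z$-value of the winner of block $B$, and let $B',B''$ be the halves of $B$. The winner of a match between values $x$ and $y$ has expected value
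$$\frac{x(1+x)+y(1+y)}{2+x+y}=\frac{x+y}2+\frac{(x-y)^2}{4+2x+2y}.$$
Applying this at every match gives
$$e=1+\frac1m\sum_i z_i+\sum_{|B|\ge2}\frac{|B|}m\,\mathbb E\,\frac{(Z_{B'}-Z_{B''})^2}{4+2Z_{B'}+2Z_{B''}}.$$
The weights $|B|/m$ sum to $d$, which proves (a).

Every match probability is $\frac12(1+O(\zeta))$. Hence each player of a block $C$ wins $C$ with probability $(1+O(d\zeta))/|C|$. Also, $Z_{B'}$ and $Z_{B''}$ are independent. With total error $O(d^2\zeta^3)$, we may therefore replace the term of each $B$ by
$$\frac1{m|B|}\sum_{i\in B',\,j\in B''}(z_i-z_j)^2=\frac1m\left(\frac12\sum_{i\in B}z_i^2-\frac{z(B)^2-z(B')^2-z(B'')^2}{|B|}\right).$$
Put $J_\ell=\sum_{|B|=2^\ell}z(B)^2/|B|$. The blocks of size $2^\ell$ contribute $\frac1m(\frac12J_0-J_\ell+\frac12J_{\ell-1})$. Summing over $\ell=1,\dots,d$ and using $J_d=0$ proves (b). ∎

We reduce from *Numerical 3-Dimensional Matching*. Given three lists $a,b,c$ of $N$ integers each, it asks whether they can be partitioned into triples of sum zero, each with one entry from each list. It is NP-hard for entries polynomially bounded in $N$ [7].

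**Lemma 7.** From such an instance one can compute in polynomial time an integer $J^*$ and $m=2^d\ge N$ polynomially bounded integers $x_i$ of sum zero, with the following properties. For a yes-instance, some seeding has $J(x)=J^*$. For a no-instance, every seeding has $J(x)\ge J^*+3/4$.

*Proof.* Let $T\ge1$ bound the absolute values of the entries. Replace the lists by
$$\pm(a_i+10T),\qquad \pm(b_i+100T),\qquad \pm(c_i-110T),$$
including both signs. Pad each with zeros to length $M$, the least power of two with $M\ge2N$.

The sum of a triple is within $3T$ of $10T(e_1+10e_2-11e_3)$, where $e_j\in\{-1,0,1\}$ records the chosen sign or padding. It can vanish only if $e_1=e_2=e_3$. So the answer is unchanged. From now on $a,b,c$ denote the new lists. Each splits into pairs $\{t,-t\}$.

Let $U$ be the largest absolute value of an entry, and put $K=100MU$. Create $m=4M$ numbers, $M$ of each of four types:
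$$\mathsf A:\ K^2+K+a_i,\qquad \mathsf B:\ -K^2+b_i,\qquad \mathsf C:\ 2K^2-K+3c_i,\qquad \mathsf D:\ -2K^2.$$
Their sum is zero. Put $J^*=MK^2+6\sum_i c_i^2$, and note that $J^*+1\le MK^2+K^2/4$.

Consider a seeding with $J(x)<J^*+1$. A block of size two that is neither $\mathsf{AB}$ nor $\mathsf{CD}$ has absolute sum at least $K^2/2$. It contributes at least $K^4/8$, which is too much. So the blocks of size two have sums $K+u$ (where $u=a+b$) and $-K+3c$. Since the values $u$ and the values $c$ each sum to zero, these blocks contribute
$$MK^2+\tfrac12\sum u^2+\tfrac92\sum c^2.$$

A block of size four made of two pairs of the same kind adds at least $K^2/4$, again too much. So every block of size four holds a triple $(a,b,c)$ and has sum $u+3c$. Now
$$\tfrac12u^2+\tfrac92c^2+\tfrac14(u+3c)^2=6c^2+\tfrac34(u+c)^2.$$
Hence every seeding of this form satisfies
$$J(x)=J^*+\frac34\sum_{\text{triples}}(a+b+c)^2+\sum_{|B|\ge8}\frac{x(B)^2}{|B|}.$$

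For a no-instance this is at least $J^*+3/4$. For a yes-instance, use triples of sum zero. The blocks of size four then have sums $2c$, so they can be paired into blocks of size eight with sum zero. This gives $J(x)=J^*$. ∎

**Proof of Theorem 1.** Take the numbers from Lemma 7. Let $L$ be the maximum of $m$, all $|x_i|$, and a sufficiently large integer constant. Put
$$\delta=L^{-3},\qquad \varepsilon=L^{-6},\qquad R=L^{15}.$$
Create $n=4m$ players, so that $h=d+2=O(\log L)$:

- the favorite, of strength $2R$, and a *rival*, of strength $R$;
- $m-1$ *strong* players of strength $1+\delta$;
- $m$ *core* players of strengths $1+\varepsilon x_i$;
- $2m-1$ *weak* players of strength $1-\delta$.

Multiplying by $L^6$ makes all strengths polynomially bounded integers and changes no probability.

*The winning probability.* Fix a seeding, and let $t$ be the round in which the favorite and the rival would meet. Let $\mathcal R$ consist of the $t-1$ blocks that supply the rival's earlier opponents. Let $\mathcal F$ consist of the $h-1$ blocks that supply the favorite's opponents in rounds other than $t$. These blocks partition the other $n-2$ players.

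Condition on the strengths $s_B\le2$ of the winners of these blocks. The rival reaches round $t$ with probability
$$\prod_{B\in\mathcal R}\frac R{R+s_B}=1-\frac1R\sum_{B\in\mathcal R}s_B+O(h^2/R^2).$$
The favorite beats the rival with probability $2/3$, and anyone else with probability $1-O(1/R)$. Its conditional winning probability is therefore
$$\Big(\frac23+\frac1{3R}\sum_{B\in\mathcal R}s_B\Big)\Big(1-\frac1{2R}\sum_{B\in\mathcal F}s_B\Big)+O(h^2/R^2).$$
Taking expectations, its winning probability $P$ satisfies
$$3R\Big(P-\frac23\Big)=\Psi+O(h^2L^{-15}),\qquad\text{where }\Psi=\sum_{B\in\mathcal R}\mathbb E s_B-\sum_{B\in\mathcal F}\mathbb E s_B.\tag{1}$$

*The shape of a good seeding.* Give strong, core and weak players the values $y=1,0,-1$, respectively. Lemma 6(a) gives
$$\Psi=t-h+\delta Y+O(hL^{-5}),\qquad\text{where }Y=\sum_{B\in\mathcal R}\frac{y(B)}{|B|}-\sum_{B\in\mathcal F}\frac{y(B)}{|B|}.$$
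Since $|Y|\le 2h$, we have $\Psi\le-1/2$ whenever $t<h$.

If $t=h$, then $Y$ is a weighted sum over three groups of positions. There are $m-1$ positions of weight at least $2/m$. There are $m$ positions of weight $1/m$, forming one block. The other $2m-1$ positions have negative weight. Call the seeding *regular* if $t=h$ and these groups hold the strong, core and weak players, respectively.

Regular seedings have $Y=2d+1$. In any other seeding with $t=h$, some swap of two players strictly increases $Y$. Since $mY$ is an integer, such a seeding has $Y\le2d+1-1/m$. Thus every irregular seeding satisfies
$$\Psi\le(2d+1)\delta-L^{-4}+O(hL^{-5}).\tag{2}$$

*The gap.* Define
$$\Psi^*=(2d+1)\delta+\frac{\varepsilon^2}{2m}\Big((d+1)\sum_i x_i^2-J^*\Big),\qquad \gamma=\frac{3\varepsilon^2}{8m}\ge\frac38L^{-13}.$$
Then $\Psi^*=(2d+1)\delta+O(hL^{-10})$. By (2), irregular seedings have $\Psi\le\Psi^*-\gamma$.

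In a regular seeding, each block of $\mathcal R\cup\mathcal F$ other than the core block consists of equal players. Apply Lemma 6(b) to the core block with $\zeta=L^{-5}$. This gives
$$\Psi=\Psi^*-\frac{\varepsilon^2}{2m}\big(J(x)-J^*\big)+O(h^2L^{-15}).$$
For large $L$, this error and the error in (1) total less than $\gamma/4$. By Lemma 7, the maximum of $3R(P-2/3)$ exceeds $\Psi^*-\gamma/4$ for a yes-instance and is below $\Psi^*-3\gamma/4$ for a no-instance.

The threshold $p=2/3+(\Psi^*-\gamma/2)/(3R)$ completes the reduction. The gap in $P$ is inverse polynomial in $n$, which excludes an FPTAS. ∎

## 4. Directed treewidth

For $X\subseteq V=V(D)$, let $\partial X$ be the set of players in $X$ who beat someone outside $X$. The *width* of an ordering of $V$ is the maximum of $|\partial P|$ over its prefixes $P$.

### 4.1 Finding an ordering

Directed pathwidth and directed treewidth are known to bound each other on tournaments [10]. We need a linear bound, and prove it by the degree-ordering method of Fomin and Pilipczuk [5].

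A *haven of order $k+1$* assigns to each $Z\subseteq V$ with $|Z|\le k$ a strong component $\beta(Z)$ of $D-Z$, such that $Z'\subseteq Z$ implies $\beta(Z)\subseteq\beta(Z')$. A digraph with such a haven has directed treewidth at least $k$ [13].

**Lemma 8.** An ordering of width at most $12\,\mathrm{dtw}(D)+13$ can be found in polynomial time.

*Proof.* Put $k=\mathrm{dtw}(D)+1$. Sort the players by nondecreasing out-degree, and let $Q_i$ consist of the first $i$.

Suppose there is a matching of $3k+1$ arcs from $Q_i$ to $V\setminus Q_i$. If $|Z|\le k$, at least $2k+1$ of these arcs survive in $D-Z$. Consider any partition $(X,Y)$ of $V\setminus Z$ in which all of $X$ beats all of $Y$. Let $A$ be the set of tails of surviving arcs that lie in $X$, and $B$ the set of heads that lie in $Y$. No arc goes from $Y$ to $X$, so $|A|+|B|\ge2k+1$.

If $A$ and $B$ are both nonempty, averaging inside them gives $a\in A$ and $b\in B$ with
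$$|Y|+\frac{|A|-1}2\le d^+(a)\le d^+(b)\le k+|Y|-1-\frac{|B|-1}2.$$
This says $|A|+|B|\le2k$, a contradiction. So one of $A,B$ is empty, and all surviving arcs lie on one side of the partition.

The strong components of a tournament are linearly ordered. Hence all surviving arcs lie in a single strong component $\beta(Z)$. This defines a haven of order $k+1$, which is impossible.

By König's theorem, the arcs leaving $Q_i$ therefore have a vertex cover $C$ of size at most $3k$. Note that $\partial(Q_i\cup C)\subseteq C$.

The function $f(X)=|X|+|\partial X|$ is submodular, since up to a modular term it is the size of the closed in-neighborhood of $V\setminus X$. In polynomial time, compute for each $i$ a minimizer $X_i$ of $f$ over the supersets of $Q_i$. Then $f(X_i)\le i+6k$.

Since $X_i\cap X_{i+1}\supseteq Q_i$, submodularity gives $f(X_i\cup X_{i+1})\le f(X_{i+1})$. Taking successive unions, we may assume $\emptyset=X_0\subseteq\dots\subseteq X_n=V$. Refine this chain to an ordering. A prefix between $X_i$ and $X_{i+1}$ has boundary of size at most $|\partial X_i|+|X_{i+1}\setminus X_i|\le12k+1$. ∎

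Move $v^*$ to the front of this ordering, and call the result $u_1,\dots,u_n$. Put $P_i=\{u_1,\dots,u_i\}$, $S_0=\emptyset$, and $S_i=\partial P_i\cup\{v^*\}$ for $i\ge1$. Then $w:=\max_i|S_i|\le12\,\mathrm{dtw}(D)+14$ and $S_{i+1}\subseteq S_i\cup\{u_{i+1}\}$. Moreover,
$$\text{every player outside }P_i\text{ beats every player in }P_i\setminus S_i.\tag{3}$$

### 4.2 A bracket that is simple at every cut

Fix a bracket and an index $i$. For $s\in S_i$, let $\Lambda(s)$ be the set of ranks of the children of $s$ outside $P_i$. A *gap* is a pair $(s,\beta)$ such that $\Lambda(s)\neq\emptyset$, $\beta\notin\Lambda(s)$ and $\min\Lambda(s)<\beta<\rho(s)$.

Recording arbitrary sets $\Lambda(s)$ would take $n^w$ states. The next lemma avoids this. It uses a rank swap between siblings, which also appears in [8].

**Lemma 9.** Let $T$ maximize $\sum_j j\,\rho(u_j)$ among winning brackets. Then $T$ has at most $2w$ gaps at every index $i$.

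*Proof.* Let $(s,\beta)$ be a gap. Then $s$ has a child $b\in P_i$ of rank $\beta$ and a child $a\notin P_i$ of rank $\alpha<\beta$.

Suppose that neither $b$ nor any child of $b$ lies in $S_i$. By (3), all children of $b$ lie in $P_i\setminus S_i$, and $a$ beats them. Transfer the children of ranks $\alpha,\dots,\beta-1$ from $b$ to $a$, with their subtrees. The result is a winning bracket in which $a$ and $b$ have exchanged ranks. This increases the sum, a contradiction.

So $b$ is in $S_i$ or is the parent of a vertex of $S_i$. There are at most $2w$ such vertices, and $b$ determines the gap. ∎

### 4.3 Proof of Theorem 2

A *partial bracket* at index $i$ is a forest $F$ of arborescences in $D[P_i]$, not necessarily spanning, with an assigned rank $\rho(v)\in\{0,\dots,h\}$ for each of its vertices. We require:

1. $F$ contains $S_i$, and every component meets $S_i$.
2. The children of each $v$ have distinct ranks below $\rho(v)$. The set $\Lambda(v)$ of missing ranks below $\rho(v)$ is empty unless $v\in S_i$.
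3. The sets $\Lambda(s)$ have at most $2w$ gaps in total.

The players of $P_i\setminus V(F)$ are *loose*. The *signature* of $F$ records:

- the number of loose players;
- $\rho(s)$ and $\Lambda(s)$ for each $s\in S_i$;
- the partition of $S_i$ by components;
- for each component, the rank of its root, and the root's identity if it lies in $S_i$.

A nonempty $\Lambda(s)$ is determined by its minimum, $\rho(s)$ and its gaps. So there are at most $n(wh+2)^{O(w)}$ signatures.

A *step* adds $u=u_{i+1}$ to $F$ as follows.

- Choose $\rho(u)$.
- For each $j<\rho(u)$, either leave rank $j$ missing or give $u$ a child of rank $j$. This child is either a root of $F$ that $u$ beats, or the root of a binomial arborescence on $2^j$ unused loose players.
- Optionally, make $u$ a child of some $s\in S_i$ with $s\to u$ and $\rho(u)\in\Lambda(s)$.
- Reject unless conditions 2 and 3 hold at index $i+1$. Delete the components that miss $S_{i+1}$, making their players loose.

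Ranks decrease along arcs, so no cycle arises. The result is a partial bracket at index $i+1$.

The signatures obtainable in one step depend only on the signature of $F$. Indeed, by (3), $u$ beats all loose players and all roots outside $S_i$. Any $2^j$ loose players span a binomial arborescence. A deleted component has no missing ranks, so the rank of its root determines its size. At the level of signatures, a step has at most $(h+1)2^w2^h(w+1)$ choices.

Starting from the empty forest, compute all reachable signatures. Accept if at index $n$ one of them has $\rho(v^*)=h$ and $\Lambda(v^*)=\emptyset$. Every reachable signature belongs to a partial bracket, and $S_n=\{v^*\}$. So acceptance yields a binomial arborescence of rank $h$ rooted at $v^*$, which is a winning bracket.

Conversely, take $T$ from Lemma 9. Let $F_i$ consist of the components of $T[P_i]$ that meet $S_i$, with the ranks of $T$. This is a partial bracket. By (3), every other component of $T[P_i]$ is a full binomial subtree of $T$, and its players are loose. If the parent of $u_{i+1}$ lies in $P_i$, then it lies in $S_i$. So $F_{i+1}$ arises from $F_i$ by a step, and the algorithm accepts.

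The running time is $(wh+2)^{O(w)}n^{O(1)}$. If $h\le w^2$, then $h^{O(w)}=w^{O(w)}$. Otherwise $h^{O(w)}\le2^{O(\sqrt h\log h)}=n^{o(1)}$. ∎

## 5. The lower bound for feedback vertex sets

The order in which $v^*$ meets its $h$ opponents carries $\Theta(h\log h)$ bits. We show that a transitive set of further players can test constraints on a constant fraction of these bits.

### 5.1 Schedules

A *schedule* consists of a set $X$ of $h$ *agents*, a word $z_1\cdots z_\ell$ over $X$, and integer *demands* $b_1,\dots,b_\ell$. Fix a bijection $\rho:X\to\{0,\dots,h-1\}$. If $z_j$ is the $a$-th occurrence of $x$, its *yield* is $y_j=2^{\rho(x)-a}$. Call $\rho$ *feasible* if $y_1+\dots+y_j\ge b_j$ for all $j$, and *integral* if all $y_j\ge1$.

**Lemma 10.** In time polynomial in $2^h$ and the size of a schedule, one can either report that it has no integral feasible $\rho$, or build a TFP instance on $n=2^h$ players such that:

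- $v^*$ has out-degree $h$, both its neighborhoods are acyclic, and there is a feedback vertex set of size $h$;
- if an integral feasible $\rho$ exists, then $v^*$ can win;
- if $v^*$ can win, then a feasible $\rho$ exists.

*Proof.* Put $b_0=0$, and successively replace $b_j$ by $\max(b_j,b_{j-1}+1)$. This preserves the integral feasible bijections. Their total yield is at most $\sum_x(2^{\rho(x)}-1)=n-h-1$. If $b_\ell$ is larger, report that none exists.

Otherwise the players are $v^*$, the set $X$, and a chain $c_1,\dots,c_{n-h-1}$ in which earlier players beat later ones. Call $g_j=c_{b_{j-1}+1}$ the $j$-th *gate*. Call the players $c_i$ with $i>b_\ell$ the *tail*.

The favorite beats exactly $X$, and $X$ is transitive. Every agent beats the tail, and $z_j\to g_j$ for each $j$. All other arcs between the chain and $X$ point to $X$. Deleting $X$ leaves an acyclic tournament.

In a winning bracket, the children of $v^*$ are exactly $X$. Their ranks define a bijection $\rho$. The only arcs entering $\{c_1,\dots,c_{b_j}\}$ are $z_i\to g_i$ for $i\le j$. So this set is covered by the subtrees below those of these arcs that the bracket uses. Any $a$ or fewer child subtrees of $x$ have total size at most $2^{\rho(x)-1}+\dots+2^{\rho(x)-a}$. Hence $b_j\le y_1+\dots+y_j$.

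Conversely, let $\rho$ be integral and feasible. For $j=1,\dots,\ell$, assign to $g_j$ the first $y_j-1$ unassigned non-gates of the chain. By feasibility, all non-gates before $g_j$ have already been assigned. So $g_j$ beats its assigned players and roots a binomial arborescence of size $y_j$. Attach it below $z_j$.

The leftover players lie in the tail. Their number is exactly the total size of the child subtrees that the agents still lack. Distribute them among those subtrees, and attach the agents below $v^*$. ∎

### 5.2 Testing clauses on permutations

A *permutation system* has disjoint groups $G_1,\dots,G_g$ of $q$ variables each. An assignment $\pi$ maps each group bijectively onto $[q]=\{1,\dots,q\}$. A clause is a disjunction of at most four conditions $\pi(x)\ge\theta$, with $\theta\in[q+1]$ and with variables from distinct groups.

**Lemma 11.** Suppose each group occurs in at most $\Delta$ clauses. In polynomial time one can build a schedule with $h=O(gq+\Delta q)$ agents such that every feasible $\rho$ is integral, and a feasible $\rho$ exists if and only if the system is satisfiable.

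*Proof.* Greedily split the clauses into at most $4\Delta$ *batches*, so that each group occurs at most once in each batch. Put
$$h_0=g+2+3gq+4\Delta(3q+4),\qquad h=h_0+3gq.$$
The agents are the variables, an extra group $G_0$ of size $2gq$, and $h_0$ *idle* agents that never occur in the word.

Call $\rho$ *intended* if the idle agents have the lowest $h_0$ ranks and, for some assignment $\pi$,
$$\rho(x)=h_0-1+3q(i-1)+3\pi(x)\qquad(x\in G_i,\ i\ge1).$$
Each group $G_i$, including $G_0$, then occupies a fixed set $I_i$ of ranks.

To *call* an agent is to append it to the word. To *sweep* a group is to call each member once. The *level* of an agent is its rank minus the number of its calls so far.

Whenever the members of each group have been called equally often, the total yield is the same computable number for all intended $\rho$. To *check* at such a moment is to make this number the current demand. Unspecified demands are zero.

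*Phase 1: forcing intended ranks.* Sweep all groups and check. Then, for $i=0,\dots,g$, sweep $G_i$, check, and sweep all other groups.

The first check holds only if the non-idle agents have the highest $3gq$ ranks. Given this, the yield of sweeping all groups does not depend on $\rho$. So the check for $G_i$ says
$$\sum_{x\in G_i}2^{\rho(x)}\ge\sum_{r\in I_i}2^r.$$
The two sides have equal sums over $i$, so all these inequalities are equalities. Uniqueness of binary expansions gives $\rho(G_i)=I_i$. Thus exactly the intended bijections pass this phase.

*Phase 2: alignment.* For $i\ge1$, sweep $G_i$ a further $3q(i-1)$ times. Every variable $x$ now has level $E+3\pi(x)$, for a common known integer $E$.

*Phase 3: clauses.* Process the batches in turn. For a clause $\bigvee_t(\pi(x_t)\ge\theta_t)$, sweep the group of each $x_t$ exactly $3\theta_t$ times. The total yield is now a known number $Y$. Call each $x_t$ once, and then demand $Y+2^{E-1}$. These calls yield
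$$2^{E-1}\sum_t8^{\pi(x_t)-\theta_t}.$$
The sum is at least $1$ if the clause holds, and at most $4/8$ otherwise. So the demand is met exactly when the clause holds. Then call the other members of these groups once each.

At the end of the batch, sweep each of $G_1,\dots,G_g$ until its members have been called exactly $3q+4$ times during the batch. The levels are aligned again, with $E$ reduced by $3q+4$.

No agent is called more than $h_0$ times, so intended bijections are integral. The feasible bijections are exactly the intended ones whose assignment satisfies all clauses. ∎

### 5.3 Proof of Theorem 3

Under ETH, 3-coloring of $N$-vertex graphs of maximum degree four has no $2^{o(N)}$ algorithm (see [3]). Take such a graph with $N$ large, and put $r=\lfloor\frac1{10}\log_3N\rfloor$ and $q=3^r$.

Split the vertices into $\lceil N/r\rceil$ *bags* of size at most $r$. Let the values in $[q]$ encode the colorings of each bag, with repetitions if necessary. A bag is adjacent to at most $4r$ others, so the bags split into $4r+1$ independent classes. Cut each class into groups of $q$ bags, padding with empty bags. There are $O(N/\log N)$ bags in all, and these are our variables.

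Every function from a group to $[q]$ has the form $\phi\circ\pi$, where $\pi$ is a bijection and $\phi:[q]\to[q]$ is nondecreasing. There are at most $4^q$ such maps $\phi$. Enumerate one for each group, in $2^{O(N/\log N)}$ ways. For each choice, build a permutation system in which bag $x$ receives the coloring $\phi(\pi(x))$.

Give every group a mirror group with variables $\bar x$, and add the clauses
$$(\pi(x)\ge i)\ \lor\ (\pi(\bar x)\ge q+2-i)\qquad(i\in[q+1]).$$
Together they say $\pi(x)+\pi(\bar x)\ge q+1$. Summing over the group forces equality. Consequently
$$\pi(x)\ne i\iff(\pi(x)\ge i+1)\ \lor\ (\pi(\bar x)\ge q+2-i).$$

We can now forbid each value that colors a bag improperly by a clause with two conditions. We can forbid each conflicting pair of values for adjacent bags by a clause with four conditions, from four distinct groups. The graph is 3-colorable if and only if one of these systems is satisfiable.

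Each group occurs in $\Delta=O(rq^3)$ clauses. Lemmas 11 and 10 turn each system into an equivalent TFP instance with $h=O(N/\log N)$, or reject it correctly. An algorithm with running time $2^{o(h\log h)}n^{O(1)}$ would solve all these instances in total time $2^{o(N)}$. Their feedback vertex set numbers and directed treewidths are at most $h$. ∎

## 6. Feedback arc sets: proof of Theorem 4

### 6.1 The algorithm

In time $2^{O(\sqrt k)}n^{O(1)}$ [4], number the players $1,\dots,n$ so that smaller numbers beat larger ones, apart from $k$ *upsets*. Call $v^*$ and the ends of the upsets *special*, and the other players *ordinary*. There are $\sigma\le2k+1$ special players.

Partition the players into $c\le2\sigma+1$ *classes*: the special singletons and the maximal intervals of ordinary players. All arcs between two classes have the same direction.

**Lemma 12.** A yes-instance has a winning seeding in which every round has at most $K=2\sigma+c$ matches between different classes.

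*Proof.* Let $\Sigma_r$ be the sum of the numbers of the survivors of round $r$. Choose a winning seeding that lexicographically maximizes $(\Sigma_1,\dots,\Sigma_h)$.

Call a match *plain* if both players are ordinary and its winner beats no special player anywhere in the bracket. Each special player loses at most once, so a round has at most $2\sigma$ matches that are not plain. It suffices to show that plain matches $a\to b$ and $a'\to b'$ in the same round $r$ span disjoint intervals $[a,b]$ and $[a',b']$. Then at most one plain match crosses each boundary between classes.

Suppose instead that $a<a'<b$. Exchange the blocks from which $a'$ and $b$ enter round $r$. Now $a$ beats $a'$ and advances as before. The player $\min(b,b')>a'$ advances in place of $a'$.

The opponents that $a'$ later beat are all ordinary and have numbers above $a'$. So the position at which $a'$ was eliminated is now reached by an ordinary player with a number above $a'$. The player who eliminated $a'$ has a number below $a'$, and therefore wins this match too. All subsequent matches are unchanged.

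Thus $v^*$ still wins, $\Sigma_r$ increases, and the earlier sums are unchanged. This is a contradiction. ∎

Let $x^r\in\mathbb Z^c$ count the survivors of round $r$ in each class. For the seeding of Lemma 12 we have $\|x^r-x^{r-1}/2\|_1\le K$. By induction,
$$\|x^r-x^0/2^r\|_1\le2K.$$
Since $c,K=O(k)$, only $2^{O(k)}$ integer vectors satisfy this inequality for each $r$. Enumerate them.

Whether one round can turn counts $x$ into counts $x'$, with $0\le x'\le x$, is a bipartite perfect matching problem. Class $j$ supplies $x'_j$ winners and $x_j-x'_j$ losers. A winner may be paired with a loser from its own class or from a class that it beats. In a match inside a class, the identity of the winner does not affect the counts.

It remains to search for a sequence of such transitions from $x^0$ to the vector representing $\{v^*\}$. This takes time $2^{O(k)}n^{O(1)}$.

### 6.2 The lower bound

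In 1-in-3-SAT, each clause has three literals, of which exactly one must be true. Under ETH it has no $2^{o(N)}$ algorithm, where $N$ counts literal occurrences. This follows from [12] and the linear reduction from 3-SAT in [17].

Let $T$ be a binomial arborescence of rank $h=3d$ with root $v^*$. It has $\binom hi$ vertices at depth $i$, and $\binom{h-4}{d-1}$ vertices of rank 3 at depth $d$. Choose the least $d\ge2$ for which the latter number is at least $2N$. Then $n=N^{O(1)}$, and the number of vertices of depth at most $d+4$ is $O(\binom{3d}d)=O(N)$.

For each occurrence $o$, reserve two vertices $p_o,q_o$ of rank 3 and depth $d$. Let $o^+$ be the rank-1 child of $p_o$, let $\lambda_o$ be the child of $o^+$, and let $o^-$ be the rank-0 child of $q_o$. Put $(t_o,f_o)=(o^+,o^-)$ if $o$ is positive, and $(t_o,f_o)=(o^-,o^+)$ otherwise. Let $\nu$ cyclically permute the occurrences of each variable.

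Obtain a digraph $H$ from $T$ as follows.

- For each $o$, delete $o^+\to\lambda_o$, and add $p_o\to o^-$ and $q_o\to\nu(o)^+$.
- For each clause $(o_1,o_2,o_3)$ and each $j$, add $t_{o_j}\to\lambda_{o_1}$, $f_{o_j}\to\lambda_{o_2}$ and $f_{o_j}\to\lambda_{o_3}$.

Every arc of $H$ increases depth by one. Order the players from weak to strong by their depths in $T$, in the sequence
$$0,1,\dots,d+3,\ \ h,h-1,\dots,d+4,$$
breaking ties arbitrarily. Let the stronger player win, except along the arcs of $H$ whose tails have depth at most $d+3$. The resulting tournament contains $H$ and has $O(N)$ upsets.

Consider a winning bracket. A player of depth $i\le d+3$ in $T$ beats only its out-neighbors in $H$ and players of depth at most $i$. The bracket and $T$ have equally many vertices at each depth. By induction, they have the same vertices at each depth up to $d+4$. So all bracket arcs leaving depths at most $d+3$ belong to $H$.

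It follows that the unmodified child subtrees of $p_o$ and $q_o$ are retained. Each $\lambda_o$ has rank 0, so each $o^\pm$ has rank at most 1. Thus $p_o$ takes exactly one further child, of rank 1, and $q_o$ takes exactly one, of rank 0.

For each variable, the available arcs for these children form an undirected even cycle, which has two perfect matchings. Either all its vertices $o^+$ have rank 1, which we read as true, or all its vertices $o^-$ do. In each clause, the three vertices of rank 1 must be matched to its three vertices $\lambda_o$. This is possible exactly when one literal is true and two are false.

Conversely, a satisfying assignment specifies these matchings, and the rest of $T$ completes a winning bracket. Since $k=O(N)$, the lower bound follows. ∎

## 7. In-degree: proof of Theorem 5

**Algorithm.** We sharpen the witness-forest method of [15]. If $k\ge\log_2n$, use the $2^nn^{O(1)}$ algorithm of [14]. Otherwise we use the nice-seeding lemma of [15]: a yes-instance with $k<\log_2n$ has a winning seeding in which every round eliminates an in-neighbor of $v^*$, as long as one remains.

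In such a seeding, the $i$-th in-neighbor to be eliminated loses the last match of a block of size at most $2^i$. The maximal blocks among these $k$ blocks are disjoint, and none is won by an in-neighbor. They give a forest of at most $k$ binomial arborescences with fewer than $2^{k+1}$ vertices in total. It contains every in-neighbor as a non-root, and $v^*$ has no parent in it.

Conversely, any such forest extends to a winning bracket. Add the other players as singletons, and repeatedly merge two trees of equal size by playing their roots. Two such trees exist until only one tree remains, because the sizes are powers of two summing to $n$. The favorite beats every other root, so it wins.

To find the forest, delete the arcs into $v^*$ and enumerate the tree sizes. Then apply deterministic color-coding [1], with as many colors as the forest has vertices. Give the in-neighbors private colors and forbid them as roots. This takes time $2^{O(2^k)}n^{O(1)}$.

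**Lower bound.** Under ETH, TFP on $m$ players has no $2^{o(m)}$ algorithm, because the reduction of [2] has linear size (see [8]). Given an instance $(D,u)$ with $m=2^d$ players, add a favorite $v^*$, players $b_0,\dots,b_d$, and *fillers*, for a total of $4m$ players.

Include the path $u\to b_0\to\dots\to b_d$. Apart from these arcs, each $b_i$ beats every $b_j$ with $j<i$ and every player outside $\{b_0,\dots,b_d\}$. The favorite beats the fillers and all of $D$. The fillers beat all of $D$ and play one another arbitrarily. The in-degree of $v^*$ is $k=d+1$.

The only arc entering $\{b_i,\dots,b_d\}$ is the path arc into $b_i$. So a winning bracket contains the whole path, and $\rho(u)>\rho(b_0)\ge d$. The only arc leaving $D$ is $u\to b_0$. Hence $u$ and its child subtrees of ranks below $d$ form a winning bracket for $(D,u)$.

Conversely, suppose $u$ can win $D$. Place $b_0,\dots,b_d$ along the longest path of a binomial arborescence of rank $d$, and complete it with fillers. Then $u$ wins $D$ and beats $b_0$. The favorite wins the other half, which otherwise consists of fillers, and beats $u$ in the final.

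Since $2^k=2m$, a $2^{o(2^k)}n^{O(1)}$ algorithm would contradict ETH. ∎

## References

1. N. Alon, R. Yuster, U. Zwick. Color-coding. *J. ACM* 42, 1995.
2. H. Aziz, S. Gaspers, S. Mackenzie, N. Mattei, P. Stursberg, T. Walsh. Fixing a balanced knockout tournament. AAAI 2014.
3. M. Cygan, F. Fomin, A. Golovnev, A. Kulikov, I. Mihajlin, J. Pachocki, A. Socała. Tight lower bounds on graph embedding problems. *J. ACM* 64, 2017.
4. U. Feige. Faster FAST (feedback arc set in tournaments). arXiv:0911.5094.
5. F. Fomin, M. Pilipczuk. On width measures and topological problems on semi-complete digraphs. *J. Combin. Theory B* 138, 2019.
6. A. Fradkin, P. Seymour. Tournament pathwidth and topological containment. *J. Combin. Theory B* 103, 2013.
7. M. Garey, D. Johnson. *Computers and Intractability*. Freeman, 1979.
8. S. Gupta, M. S. Ramanujan, P. Strulo. An exercise in tournament design: when some matches must be scheduled. AAAI 2024.
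9. S. Gupta, S. Roy, S. Saurabh, M. Zehavi. When rigging a tournament, let greediness blind you. IJCAI 2018.
10. F. Gurski, D. Komander, C. Rehs, S. Wiederrecht. Directed width parameters on semicomplete digraphs. COCOA 2021.
11. J. Horen, R. Riezman. Comparing draws for single elimination tournaments. *Oper. Res.* 33, 1985.
12. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63, 2001.
13. T. Johnson, N. Robertson, P. Seymour, R. Thomas. Directed tree-width. *J. Combin. Theory B* 82, 2001.
14. M. Kim, V. Vassilevska Williams. Fixing tournaments for kings, chokers, and more. IJCAI 2015.
15. Y. Liu, J. Peng, Z. Wang, M. Xiao. The role of degrees and acyclic neighborhoods in the complexity of tournament fixing. arXiv:2602.13422, 2026.
16. M. S. Ramanujan, S. Szeider. Rigging nearly acyclic tournaments is fixed-parameter tractable. AAAI 2017.
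17. T. Schaefer. The complexity of satisfiability problems. STOC 1978.
18. V. Vassilevska Williams. Fixing a tournament. AAAI 2010.
19. T. Vu, A. Altman, Y. Shoham. On the complexity of schedule control problems for knockout tournaments. AAMAS 2009.
20. M. Zehavi. Tournament fixing parameterized by feedback vertex set number is FPT. AAAI 2023.
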